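\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\od}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sym}[1]{\mathring{#1}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\spn}{span}

\title{\bfseries Deviation equations and the equivalence principle\\
on sets of positive volume\\ in spaces with affine connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.82\textwidth}
\textbf{Abstract.}
In any curved space the equivalence principle can be made exact outside a set
of arbitrarily small volume, in coordinates in which the connection is
continuous. We find all moduli of continuity for which this is possible: the
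threshold is $t\log^2(1/t)$ for free fall and $t\log^3(1/t)$ for the metric
and the light cones. For all other moduli, exactness of the principle on
nearly all of a set is equivalent to the vanishing, almost everywhere on it,
of the corresponding curvature in the deviation equation.\\[2ex]
\end{minipage}
\end{center}

Let $L_n$, $n\ge2$, be a manifold with a smooth affine connection, possibly
with torsion. A choice of frame annuls the connection coefficients
$\Gamma^k_{ij}$ at any one point~\cite{Heyde}, or along a path without
self-intersections~\cite{Fermi,IlievNF}. On a submanifold of higher dimension
this is possible only if the connection is flat along it~\cite{OR,IlievNF}.

The equivalence principle is accordingly regarded as exact in a curved space
only at points, along paths, and on exceptional submanifolds.
Iliev~\cite{Iliev} asserted that the weak principle is equivalent to the
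deviation equation. His argument compares that equation with its flat form at
one point, and it uses derivatives of the $\Gamma^k_{ij}$. The principle
itself involves only the undifferentiated coefficients, so it makes sense in
every $C^2$ chart. For instance, the locally inertial charts constructed for
shock waves in~\cite{RT} have H\"older continuous coefficients.

We show that in such charts the principle can be exact on all but an
arbitrarily small part of the volume, whatever the curvature, and we find the
precise smoothness at which this ceases to be so. The equivalence asserted
in~\cite{Iliev} then becomes a theorem about arbitrary measurable sets, under
a necessary and sufficient condition on the reference systems.

Consider a free particle with velocity $u$ and affine parameter $\tau$. The
displacement $\xi$ of an infinitesimally close free particle obeys the
deviation equation
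\begin{equation}\label{dev}
\frac{D^2\xi}{\od\tau^2}=R(u,\xi)u+\frac{D}{\od\tau}\bigl(T(u,\xi)\bigr),
\qquad\text{equivalently}\qquad
\frac{\sym D^2\xi}{\od\tau^2}=\sym R(u,\xi)u .
\end{equation}
Here $R$ is the curvature, $T$ is the torsion, and a ring refers to the
symmetric part of the connection. The table lists five senses in which a
reference system may agree with flat space at a point. Each is paired with a
condition on the curvature in~\eqref{dev}, which we call its tidal condition,
and with an exponent $p$. The reference system is a frame in case I and a
chart in the other cases.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
 & property at a point & tidal condition & $p$\\ \hline
I & $\Gamma^k_{ij}=0$ (Lorentzian frame) & $R=0$ & 2\\
II & $\sym\Gamma^k_{ij}=0$ (no acceleration)
   & $\sym R(u,\xi)u=0$ for all $u,\xi$ & 2\\
III & $\sym\Gamma(u,u)\parallel u$ for all $u$ (no bending)
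   & $\sym R(u,\xi)u\in\spn(u,\xi)$ for all $u,\xi$ & 2\\
IV & $g_{ij}=\eta_{ij}$ (flat metric) & $R=0$ & 3\\
V & $g_{ij}=c\,\eta_{ij}$, $c>0$ (flat light cones)
   & the Weyl tensor $W$ vanishes & 3
\end{tabular}
\end{center}
In IV and V the connection is that of a smooth metric $g$, and
$\eta=\mathrm{diag}(\pm1)$ has the signature of $g$. In V the signature is
$(-+\dots+)$ and $n\ge4$. In III we take $n\ge3$. As is well known, tidal
condition II means $\sym R=0$, and tidal condition III means that the
projective Weyl tensor vanishes. Cases I and II are the weak principle in
frames, as in~\cite{Iliev}, and in coordinates. Cases III and V concern the
projective and conformal structures of~\cite{EPS}.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega$ on
$[0,\infty)$ that vanishes exactly at $0$. A function is of class
$C^{m,\omega}$ if its $m$-th derivatives locally have modulus of continuity
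$\mathrm{const}\cdot\omega$. An \emph{$\omega$-system} is a frame of class
$C^{1,\omega}$ or a chart of class $C^{2,\omega}$. By the transformation law
of a connection, these are exactly the $C^1$ frames and $C^2$ charts in which
the $\Gamma^k_{ij}$ are of class $C^{0,\omega}$. Put
\begin{equation}\label{J}
J_p(\omega):=\int_0^1\Bigl(\frac{t}{\omega(t)}\Bigr)^{1/p}\frac{\od t}{t}.
\end{equation}
If $\omega(t)=t\log^\beta(1/t)$ for small $t$, then $J_p(\omega)<\infty$ if
and only if $\beta>p$. Below, $U$ is the domain of a smooth chart $x$,
identified with a bounded open set in $\R^n$, and the volume of a set is its
Lebesgue measure.

\begin{theorem}\label{T1}
Fix one of the cases {\rm I--V} and a modulus $\omega$.

{\rm(a)} If $J_p(\omega)=\infty$, then in every $\omega$-system the tidal
condition holds at almost every point at which the property holds.

{\rm(b)} If $J_p(\omega)<\infty$, then, whatever the curvature, for every
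$\delta>0$ there is an $\omega$-system on $U$ in which the property holds
outside a set of volume less than $\delta$. In case {\rm IV} one can have both
$g_{ij}=\eta_{ij}$ and $\Gamma^k_{ij}=0$ outside that set.
\end{theorem}

\begin{theorem}\label{T2}
Fix one of the cases {\rm I--V}, and let the tidal condition hold almost
everywhere on a measurable set $S\subset U$. Then for every $\delta>0$ there
is a $C^\infty$ system on $U$ in which the property holds on $S$ outside a set
of volume less than $\delta$.
\end{theorem}

The two theorems together give the equivalence and its exact range.

\begin{corollary}
Fix a case and a modulus $\omega$. The following two statements are equivalent
for all spaces and all measurable $S\subset U$ if and only if
$J_p(\omega)=\infty$:
{\rm(i)} the tidal condition holds almost everywhere on $S$;
{\rm(ii)} there are $\omega$-systems in which the property holds on $S$
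outside sets of arbitrarily small volume.
\end{corollary}

The closest earlier results are theorems of Lusin type.
Alberti~\cite{Alberti} showed that a gradient can be prescribed outside a set
of small measure; see~\cite{Francos,HM} for higher derivatives.
Balogh~\cite{Balogh} obtained solutions lying in all the classes
$C^{1,\alpha}$, $\alpha<1$, and Alberti, Massaccesi and Merlo~\cite{AMM} did
so for general systems $\partial f=\Phi(x,f)$. The latter result yields
Theorem~\ref{T1}(b) in case I for H\"older moduli. For $\omega(t)=t$,
Theorem~\ref{T1}(a) follows from the familiar fact that the gradient of a
Lipschitz function vanishes almost everywhere on its zero set. To our
knowledge, these works and the other published literature contain neither the
criterion~\eqref{J} with its two exponents, nor the existence statements in
cases II--V, nor Theorem~\ref{T2}. We take from them the use of fat Cantor
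sets for constructions and of Stokes' theorem for rigidity.

In the proofs we replace $\omega(t)$ by $\omega(t)+t$. This changes neither
the classes $C^{m,\omega}$ nor the finiteness of $J_p$. Thus $\omega$ is
strictly increasing and $\omega(t)\ge t$. By concavity, $t/\omega(t)$ is
nondecreasing. The letter $C$ denotes constants that may change from line to
line.

\medskip
We begin with a quantity that measures the violation of the principle near a
compact set $E\subset\R^n$. It takes the place of the quantities $A^k$
of~\cite{Iliev} and needs no derivatives of the connection. Let $d$ be the
distance to $E$ and let $w(t):=t^{p-2}\omega(t)$. For a finite family of
segments $[a,b]\subset\R^n$, put
\begin{equation}\label{N}
N(y,r):=r^{1-p}\sum_{[a,b]}\int_0^1
w\Bigl(d\bigl(y+r(a+s(b-a))\bigr)\Bigr)\,\od s .
\end{equation}
The next lemma is in the spirit of the Marcinkiewicz integral
\cite[Ch.~I]{Stein}.

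\begin{lemma}\label{L1}
If $J_p(\omega)=\infty$, then $\liminf_{r\to0}N(y,r)=0$ for almost every
$y\in E$.
\end{lemma}

\begin{proof}
For $k\ge0$ define
\[
\omega(t_k)=2^{-k},\qquad r_k^p=t_kw(t_k),\qquad
\varepsilon_k=t_k/r_k=\bigl(t_k/\omega(t_k)\bigr)^{1/p}.
\]
Concavity gives $t_{k+1}\le t_k/2$, and $r_k\to0$. The part of the
integral~\eqref{J} over $[t_{k+1},t_k]$ is at most $p\,2^{1/p}\varepsilon_k$,
so $\sum\varepsilon_k=\infty$. It therefore suffices to prove
\begin{equation}\label{sum}
\sum_k\varepsilon_k\int_E\min\{1,N(y,r_k)\}\,\od y<\infty ,
\end{equation}
and it suffices to do so for a single segment.

Write $d_k(y,s)$ for the distance occurring in~\eqref{N} when $r=r_k$. For
$y\in E$ it is at most $Cr_k$, and it is $Cr_k$-Lipschitz in $s$. Let $t$ be
its maximum over $s$. If $t>t_k$, then $t/2\le d_k\le t$ on an $s$-interval of
length at least $t/(Cr_k)$. The integral of $r_k/d_k$ over this interval is at
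least $1/C$. Hence, whether $t>t_k$ or $t\le t_k$,
\[
\min\{1,N(y,r_k)\}\le C\int_0^1\varphi_k\bigl(d_k(y,s)\bigr)\,\od s,\qquad
\varphi_k(t):=r_k^{1-p}w(t)\mathbf 1_{t\le t_k}
+\frac{r_k}{t}\mathbf 1_{t>t_k/2}.
\]
Integrate over $y\in E$ and translate $y$ for each fixed $s$. The result is at
most $C\int_V\varphi_k(d(y))\,\od y$, where $V$ is a bounded neighborhood of
$E$ independent of $k$. Finally, for all $t\ge0$,
\[
\sum_k\varepsilon_k\varphi_k(t)
=\sum_{t_k\ge t}\frac{w(t)}{w(t_k)}+\sum_{t_k<2t}\frac{t_k}{t}\le2+4,
\]
because $w(t)/w(t_k)\le2^k\omega(t)\le1$ in the first sum and
$t_{k+1}\le t_k/2$. This proves~\eqref{sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(a)]
Let $y$ be the given chart, or any smooth chart in case I. It suffices to
treat a compact set $E$ on which the property holds. In the last two cases put
\[
h=g-\eta\quad\text{(IV)},\qquad
h=g-c\,\eta,\ \ c=\eta^{ij}g_{ij}/n\quad\text{(V)}.
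\]
Then $h\in C^{1,\omega}$, and $\partial h=0$ almost everywhere on $\{h=0\}$.
We may thus assume $h=\partial h=0$ on $E$, so that
$|h|\le Cd\,\omega(d)=Cw(d)$ near $E$.

From the families of segments used below choose a countable dense collection.
Almost every point of $E$ satisfies the conclusion of Lemma~\ref{L1} for all
of them. Take such a point as the origin. The identities we obtain for the
curvature at $0$ extend to all the families by continuity. All expansions
refer to $|y|=O(r)$.

\emph{Case} I. The connection form $\Omega$ of the given frame $e$ satisfies
$|\Omega|\le C\omega(d)$. Choose a smooth frame $e'$ with the same $1$-jet at
$0$, and let $\Omega'$ be its connection form. Then $\Omega'(0)=0$ and
$e=e'(1+\zeta)$ with $\zeta=o(r)$, $\partial\zeta=o(1)$. Consequently
\[
\Omega=(1+\zeta)^{-1}\bigl(\od\zeta+\Omega'(1+\zeta)\bigr)
=\od\zeta+\Omega'+o(r).
\]
Integration around the parallelogram spanned by $rX,rY$ gives
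$\oint\Omega=r^2R(X,Y)+o(r^2)$. But $|\oint\Omega|\le Cr^2N(0,r)$, so
$R(X,Y)=0$.

\emph{Cases} II \emph{and} III. Choose a smooth chart $z$ with the same
$2$-jet as $y$ at $0$. Then
\begin{equation}\label{zeta}
z=y+\zeta(y),\qquad \zeta=o(r^2),\quad\partial\zeta=o(r),\quad
\partial^2\zeta=o(1).
\end{equation}
Let $\Gamma$ and $\Gamma'$ be the coefficients of the symmetric connection in
the charts $y$ and $z$. The transformation law reads
\[
\Gamma(y)=(\partial z)^{-1}\bigl(\partial^2\zeta
+\Gamma'(z)(\partial z,\partial z)\bigr)=\partial^2\zeta+\Gamma'(y)+o(r).
\]
The form $\partial^2\zeta(\od y,X)$ is exact and $\Gamma'$ is smooth. So,
around the same parallelogram,
\begin{equation}\label{loop}
\oint\Gamma(\od y,X)=r^2\bigl[\sym R(X,Y)X-\Gamma(X,\Gamma(Y,X))
+\Gamma(Y,\Gamma(X,X))\bigr]_{y=0}+o(r^2).
\end{equation}
In case II the quadratic terms vanish and the left side is $O(r^2N(0,r))$.
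Hence $\sym R(X,Y)X=0$. In case III, polarization shows that on $E$ the
bilinear map $\Gamma$ preserves $\spn(X,Y)$. Apply to~\eqref{loop} any
constant covector annihilating $X$ and $Y$. It kills the quadratic terms, and
the resulting integrand vanishes on $E$, so it is $O(\omega(d))$. The covector
therefore annihilates $\sym R(X,Y)X$, as required.

\emph{Cases} IV \emph{and} V. Put $\hat g=g/f$. Here $f=1$ in case IV, while
in case V $f$ is a smooth positive function with the same $1$-jet as $c$ at
$0$. The metric $\hat g$ is smooth, and in the chart $y$ it has
$\hat g(0)=\eta$ and $\partial\hat g(0)=0$. Its Riemann normal coordinates $z$
with $\od z=\od y$ at $0$ therefore satisfy~\eqref{zeta}. Let
$\kappa(X,Y):=\hat g(\hat R(X,Y)Y,X)$ at $0$. The standard expansion of a
metric in normal coordinates gives, for a constant vector $e$ in the chart
$y$,
\begin{equation}\label{exp}
(\hat g-\eta)(e,e)=2\eta(e,\partial_e\zeta)-\tfrac13\kappa(e,y)+o(r^2).
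\end{equation}
Give the segments weights $\lambda_{ab}=\lambda_{ba}$ that are in equilibrium,
meaning that $\sum_b\lambda_{ab}(b-a)=0$ at each endpoint $a$. Take $e=b-a$
in~\eqref{exp}, average over $[ra,rb]$, and sum with these weights. The term
with $\zeta$ contributes
$2r^{-1}\sum\lambda_{ab}\,\eta\bigl(b-a,\zeta(rb)-\zeta(ra)\bigr)$, which is
zero by equilibrium. On $[ra,rb]$ we have $\kappa(e,y)=r^2\kappa(a,b)$. The
left side of~\eqref{exp} equals $h(e,e)/f$ in case IV, and also in case V if
$e$ is $\eta$-null. Its contribution is then $O(r^2N(0,r))$. We conclude that
\begin{equation}\label{stress}
\sum_{[a,b]}\lambda_{ab}\,\kappa(a,b)=0 ,
\end{equation}
provided in case V that all the segments are null.

In case IV take the parallelogram $0,X,Y,X+Y$, with weight $1$ on its sides
and $-1$ on its diagonals. Then~\eqref{stress} says $\kappa(X,Y)=0$. Hence
$R=0$.

In case V take orthonormal spacelike vectors $e_1,e_2$, and unit timelike
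vectors $v$ and $v'\ne\pm v$ orthogonal to both. Join each of
$\pm e_1,\pm e_2$ to each of $\pm v,\pm v'$. All sixteen segments are null.
Give $\pm e_1,\pm v$ the sign $+1$ and $\pm e_2,\pm v'$ the sign $-1$, and
weight each segment by the product of the signs of its ends. (Product weights
on bipartite frameworks go back to~\cite{BR}.) These weights are in
equilibrium, and~\eqref{stress} becomes
\[
\kappa(e_1,v)-\kappa(e_2,v)=\kappa(e_1,v')-\kappa(e_2,v').
\]
Thus the quadratic form $\kappa(e_1,\cdot)-\kappa(e_2,\cdot)$ on
$\{e_1,e_2\}^\perp$ is constant on unit timelike vectors, and so is a multiple
of $\eta$. Therefore $\kappa(e_1,\ell)=\kappa(e_2,\ell)$ whenever $\ell$ is
null and orthogonal to $e_1,e_2$.

Let $\kappa_W$ be formed from the Weyl tensor of $\hat g$ in the same way as
$\kappa$. For null $\ell$ and $X\perp\ell$, the difference
$\kappa(X,\ell)-\kappa_W(X,\ell)$ is $\eta(X,X)$ times a number depending only
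on $\ell$. On any spacelike complement of $\ell$ in $\ell^\perp$, the form
$\kappa_W(\cdot,\ell)$ thus takes equal values on the members of each
orthonormal pair. It is also trace-free there, so it vanishes. Now fix a
spacelike $X$. The form $\kappa_W(X,\cdot)$ on $X^\perp$ vanishes on the null
cone, so it is a multiple of $\eta$. Being trace-free, it is zero. Hence
$\kappa_W(X,\cdot)=0$ for an open set of $X$, and $W=0$.
\end{proof}

\medskip
For the opposite direction we build reference systems by repeated subdivision.
Let $Q$ be a closed cube of side $\rho\le1$, and put $\rho_k=2^{-k}\rho$. With
the origin at a corner of $Q$, the \emph{walls} of level $k\ge1$ are the
hyperplanes $z^i\in\rho_k\mathbb Z$ and $z^i-z^j\in\rho_k\mathbb Z$, $i\ne j$.
They cut $Q$ into the simplices of Freudenthal's
triangulation~\cite{Freudenthal}, which we call the \emph{cells} of level $k$.
All these simplices are similar, and each level refines the preceding one. The
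only cell of level $0$ is $Q$.

We use the extension theorem of Whitney and Glaeser
\cite{Glaeser}, \cite[Ch.~VI]{Stein} in the following form. Let $P_z$ be
polynomials of degree at most $m$, indexed by a compact set $Z\subset\R^n$.
Suppose that for $j\le m$ and $z,z'\in Z$, with $t=|z-z'|$,
\begin{equation}\label{Wh}
|\partial^jP_z(z)|\le C_0,\qquad
|\partial^j(P_z-P_{z'})(z')|\le C_0\,t^{m-j}\omega(t).
\end{equation}
Then the $P_z$ are the Taylor polynomials of a function on $\R^n$ whose
$C^{m,\omega}$ norm is at most $C(n,m,\omega)\,C_0$.

\begin{lemma}\label{L2}
Let $J_p(\omega)<\infty$. For $k\ge0$ let the map $F_k$ be a polynomial of
degree at most $m$ on each cell of level $k$. Suppose that on the cells of
level $k\ge1$
\begin{equation}\label{inc}
|\partial^j(F_k-F_{k-1})|\le C_1\rho_k^{m+1-j},\qquad0\le j\le m .
\end{equation}
Assume that either $p=m+1$, or $p=m=2$ and every $F_k$ is continuous on $Q$.
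Then, for small $\rho$, there are a compact set $Z\subset Q$ and a map
$F\in C^{m,\omega}$ such that, for $j\le m$,
\[
\partial^jF=\lim_k\partial^jF_k\ \text{ on }Z,\qquad
|\partial^j(F-F_0)|\le C\rho^{m-j}\omega(\rho)\ \text{ on }Q .
\]
Here $C$ does not depend on $\rho$, and $|Q\setminus Z|/|Q|\to0$ as
$\rho\to0$.
\end{lemma}

\begin{proof}
Define $h_k$ by $h_k^{p-1}\omega(h_k)=\rho_k^p$. Then $h_k\le\rho_k$, and
$h_{k-1}\ge2h_k$ by concavity. The first inequality gives
\begin{equation}\label{hk}
\rho_k^s\le h_k^{s-1}\omega(h_k),\qquad1\le s\le p .
\end{equation}
Let $Z$ consist of the points of $Q$ whose distance from all walls of level
$k$ is at least $h_k$, for every $k\ge1$. The intervals $(h_k,2h_k)$ are
disjoint and $t/\omega(t)$ is nondecreasing, so
\[
\frac{|Q\setminus Z|}{|Q|}\le C\sum_{k\ge1}\frac{h_k}{\rho_k}
=C\sum_{k\ge1}\Bigl(\frac{h_k}{\omega(h_k)}\Bigr)^{1/p}
\le C\int_0^\rho\Bigl(\frac t{\omega(t)}\Bigr)^{1/p}\frac{\od t}t
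\longrightarrow0 .
\]

For $z\in Z$ let $P_{z,k}$ be the polynomial that equals $F_k-F_0$ on the cell
of level $k$ containing $z$. By~\eqref{inc}, the limit $P_z=\lim_kP_{z,k}$
exists and $|\partial^jP_z(z)|\le C\rho^{m+1-j}$.

Let $z\ne z'$ lie in $Z$, let $t=|z-z'|$, and let $k$ be the first level at
which they lie in different cells. Then $h_k\le t\le C\rho_k$ and
$P_{z,k-1}=P_{z',k-1}$. Put $G_z=P_z-P_{z,k-1}$, and define $G_{z'}$ likewise.
Summing~\eqref{inc} gives $|\partial^jG_z(z)|\le C\rho_k^{m+1-j}$, and the
same at $z'$. Taylor's formula then yields
\[
|\partial^j(P_z-P_{z'})(z')|=|\partial^j(G_z-G_{z'})(z')|\le C\rho_k^{m+1-j}.
\]
By~\eqref{hk}, this proves~\eqref{Wh} whenever $m+1-j\le p$.

There remains the case $p=m=2$, $j=0$. The map
$H=\sum_{l\ge k}(F_l-F_{l-1})$ is $C\rho_k^2$-Lipschitz on $Q$, because its
terms are continuous and satisfy~\eqref{inc}. Moreover $G_z(z)=H(z)$ and
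$G_{z'}(z')=H(z')$. Hence
\[
|(G_z-G_{z'})(z')|\le|G_z(z')-G_z(z)|+|H(z)-H(z')|\le C\rho_k^2\,t
\le Ct^2\omega(t).
\]
So~\eqref{Wh} holds in all cases. Let $F-F_0$ be the extension of the $P_z$.
Its bound on $Q$ follows from Taylor's formula at any point of $Z$.
\end{proof}

The second alternative in Lemma~\ref{L2} is the source of the difference
between the two thresholds. Nearly inertial charts on neighboring cells can be
fitted together continuously, whereas the nearly isometric charts used below
have jumps.

\begin{proof}[Proof of Theorem~\ref{T1}(b)]
Property II implies III, and IV implies V, so three cases remain. Consider a
small cube $Q$ with center $q$, lying in a fixed compact subset of $U$. All
constants are uniform for such cubes. We first solve the relevant equation on
the set $Z\subset Q$.

\emph{Case} I ($m=1$, $p=2$). Let $\Gamma_i$ be the connection matrices in the
chart $x$. The coefficients in a frame with matrix $F$ vanish where
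$\partial_iF+\Gamma_iF=0$. Put $F_0(z)=1-\Gamma_i(q)(z-q)^i$. On a cell of
level $k$ with barycenter $c$ put
\[
F_k(z)=\bigl(1-\Gamma_i(c)(z-c)^i\bigr)F_{k-1}(c).
\]
As long as the preceding matrices have norm at most $2$, we have
$\partial_iF_k+\Gamma_iF_k=O(\rho_k)$. The difference $F_k-F_{k-1}$ vanishes
at $c$, and its gradient is
$-(\partial_iF_{k-1}+\Gamma_iF_{k-1})(c)=O(\rho_k)$. This is~\eqref{inc}. The
increments sum to $O(\rho^2)$, so for small $\rho$ the bound $2$ persists by
induction. Lemma~\ref{L2} gives $F=1+O(\rho)$ with
$\partial_iF+\Gamma_iF=0$ on $Z$.

\emph{Case} II ($m=2$, $p=2$). We construct the inverse $x=F(z)$ of the new
chart. The symmetric coefficients in the chart $z$ are
$(\partial F)^{-1}\Res F$, where
\[
\Res F:=\partial^2F+\sym\Gamma(F)(\partial F,\partial F).
\]
For points $a,c$ and a matrix $B$, define
\begin{equation}\label{Pi}
\Pi_{a,B,c}(z):=a+B(z-c)-\tfrac12\sym\Gamma(a)\bigl(B(z-c),B(z-c)\bigr).
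\end{equation}
Its residual vanishes at $c$. Start with $F_0=\Pi_{q,1,q}$.

Suppose that $F_{k-1}$ is continuous and is quadratic on its cells. For an
edge $[a,b]$ of level $k$ with midpoint $c$, put
\[
v=F_{k-1}(b)-F_{k-1}(a),\qquad
\gamma_{ab}=\sym\Gamma\bigl(F_{k-1}(c)\bigr)(v,v).
\]
On a cell of level $k$, with vertices $a_i$ and barycentric coordinates
$\mu_i$, take the quadratic Lagrange element
\begin{equation}\label{fem}
F_k=\sum_i\mu_iF_{k-1}(a_i)+\tfrac12\sum_{i<j}\gamma_{a_ia_j}\,\mu_i\mu_j .
\end{equation}
In effect, each edge is replaced by an approximate geodesic with the same
ends. The restriction of~\eqref{fem} to a face depends only on the data of
that face, so $F_k$ is continuous.

Let $e=b-a$ be an edge of the cell. Formula~\eqref{fem} gives
$\partial^2F_k(e,e)=-\gamma_{ab}$. Since $F_{k-1}$ is quadratic on the cell,
$v=\partial_eF_{k-1}(c)$. Therefore
\[
\partial^2(F_k-F_{k-1})(e,e)=-\Res F_{k-1}(c)(e,e).
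\]
A quadratic form is determined by its values on the edges of a simplex, and
$F_k-F_{k-1}$ vanishes at the vertices. Writing $\epsilon_k=\sup|\Res F_k|$,
we obtain
\begin{equation}\label{step}
|\partial^j(F_k-F_{k-1})|\le C\epsilon_{k-1}\rho_k^{2-j},\qquad j=0,1,2 .
\end{equation}

Suppose that $F_{k-1}$ and $F_k$ stay, cell by cell, within a fixed small
$C^2$ distance of $F_0$. At the midpoint $c$ of each edge,
\[
\Res F_k(e,e)=\sym\Gamma(F_k)(\partial_eF_k,\partial_eF_k)
-\sym\Gamma(F_{k-1})(\partial_eF_{k-1},\partial_eF_{k-1})
=O(\rho_k\epsilon_{k-1})|e|^2 .
\]
Since $\partial^2F_k$ is constant on the cell, $\Res F_k$ varies there by
$O(\rho_k)$. Using all the edges again, we get
$\epsilon_k\le C_2\rho_k(1+\epsilon_{k-1})$. We may also assume
$\epsilon_0\le C_2\rho$. For small $\rho$, induction now gives
$\epsilon_k\le2C_2\rho_k\le1$. Indeed, if this bound holds below level $k$,
then the increments~\eqref{step} up to level $k$ sum to $O(\rho)$, so the
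assumed closeness to $F_0$ holds at level $k$.

Thus~\eqref{inc} holds. Lemma~\ref{L2} gives $F\in C^{2,\omega}$ with
$\Res F=0$ on $Z$.

\emph{Case} IV ($m=2$, $p=3$). Put $g_0=g(q)$. On each cell we use a
map~\eqref{Pi} with $c$ the barycenter and $B^{T}g(a)B=g_0$, starting with
$F_0=\Pi_{q,1,q}$. The pull-back of $g$ by such a map equals $g_0$ at $c$, and
its Christoffel symbols vanish there. So, as long as $a$ stays near $q$ and
$B$ stays near $1$,
\begin{equation}\label{iso}
\Res F_k=O(\rho_k),\qquad F_k^*g=g_0+O(\rho_k^2).
\end{equation}
On a cell of level $k$ with barycenter $c$, define $F_k=\Pi_{a,B,c}$ by
\[
a=F_{k-1}(c),\qquad B=\partial F_{k-1}(c)\,G^{-1/2},\qquad
G=g_0^{-1}(F_{k-1}^*g)(c).
\]
Here $G=1+O(\rho_k^2)$, and $G^{-1/2}$ is given by the binomial series. Both
matrices are self-adjoint for $g_0$, so $B^Tg(a)B=g_0$. At $c$, the difference
$F_k-F_{k-1}$ has value $0$, first derivative $O(\rho_k^2)$, and second
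derivative $-\Res F_{k-1}(c)+O(\rho_k^2)=O(\rho_k)$. This is~\eqref{inc}.
Summing the increments shows that $a$ and $B$ do stay near $q$ and $1$ when
$\rho$ is small. By~\eqref{iso} and Lemma~\ref{L2}, there is
$F\in C^{2,\omega}$ with $\Res F=0$ and $F^*g=g_0$ on $Z$.

\emph{Assembling the cubes.} Choose a compact subset of $U$ whose complement
has volume less than $\delta$, and cover it by finitely many grid cubes $Q$ of
side $\rho$. Let $Q'\subset Q$ be the concentric cube with
$|Q\setminus Q'|=\delta|Q|$. Choose a smooth cut-off $\chi$ that is supported
in the interior of $Q$, equals $1$ near $Q'$, and satisfies
$|\partial\chi|\le C_\delta/\rho$. Take $\rho$ so small that
$|Q\setminus Z|\le\delta|Q|$.

In case I use the frame $1+\chi(F-1)$ on each cube and the coordinate frame
elsewhere. It is nondegenerate for small $\rho$.

In cases II and IV we have $F-\id=O(\rho^2)$ and $\partial F-1=O(\rho)$ on
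$Q$. Put $\Phi=\id+\chi(F-\id)$ on each cube and $\Phi=\id$ elsewhere. For
small $\rho$ we have $|\partial\Phi-1|\le1/2$. So $\Phi$ is a $C^{2,\omega}$
diffeomorphism of $\R^n$ that preserves $U$ and each cube. In the chart
$z=\Phi^{-1}(x)$ we have $\sym\Gamma=0$ on $\Phi(Z\cap Q')$, and in case IV
also $g=g(q)$ there. In all three cases the rest of $U$ has volume at most
$C\delta$, with $C$ depending only on $n$ and $|U|$.

It remains, in case IV, to turn the finitely many constant matrices $g(q)$
into $\eta$. Write $g(q)=A_Q^T\eta A_Q$ with $\det A_Q>0$. For large
$\Lambda$, the inclusion of $Q'$ is isotopic, within the interior of $Q$, to
$z\mapsto q+\Lambda^{-1}A_Q(z-q)$: first shrink by $\Lambda^{-1}$, then follow
a path from $1$ to $A_Q$ in $GL^+(n)$. By isotopy extension, this affine map
agrees near $Q'$ with a smooth diffeomorphism supported in $Q$. Compose these
diffeomorphisms for all the cubes, with a common $\Lambda$, and multiply by
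$\Lambda$. This smooth change of chart is affine near each $Q'$, with linear
part $A_Q$. It preserves $\Gamma=0$ and produces $g=\eta$.
\end{proof}

\medskip
When the tidal condition holds on a set, the errors in such a subdivision
decay faster than any power of the cell size. The pieces can then be joined
smoothly.

\begin{lemma}\label{L3}
Let $D$ be a smooth linear connection in a trivial vector bundle over $U$,
whose curvature vanishes to infinite order on a compact set $K$. Fix
$0<\delta<1$. For every sufficiently small cube $Q$ of side $\rho$ and every
$q\in Q\cap K$, there is a smooth matrix function $B$ on $Q$ with
$B=1+O(\rho)$ and $DB=O(\rho)$, having the following property. At all points
$x\in Q\cap K$ outside a set of volume at most $n\delta|Q|$, we have
$DB(x)=0$, and $B(x)$ is a limit of parallel transports from $q$ to $x$.
\end{lemma}

\begin{proof}
For $a\in K$ let $T_a(x)$ be the parallel transport along the segment from $a$
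to $x$. It is smooth in $(a,x)$. In the frame $T_a$ the connection form is
$\int_0^1s\,(x-a)^j\mathcal R_{ji}(a+s(x-a))\,\od s\,\od x^i$, where
$\mathcal R$ is the curvature in that frame. Hence
$|\partial^jDT_a(x)|\le C_{jl}|x-a|^l$ for all $j,l$, uniformly in $a\in K$.

Put $B_Q=T_q$. For each dyadic subcube $\sigma$ of side $\rho_k$, $k\ge1$,
that meets $K$, choose $a_\sigma\in\sigma\cap K$. Define
$B_\sigma=T_{a_\sigma}B_{\sigma'}(a_\sigma)$, where $\sigma'$ is the parent of
$\sigma$. These are transports along broken lines of length $O(\rho)$, so the
$B_\sigma^{\pm1}$ are uniformly bounded in each $C^j$. The matrix
$B_\sigma^{-1}B_{\sigma'}$ equals $1$ at $a_\sigma$, and its differential is
$B_\sigma^{-1}\bigl(DB_{\sigma'}-(DB_\sigma)B_\sigma^{-1}B_{\sigma'}\bigr)$.
It follows that $\|B_\sigma-B_{\sigma'}\|_{C^j(\sigma)}\le C_{jl}\rho_k^l$ for
all $j,l$.

Choose cut-offs $\chi_\sigma$ supported in the interior of $\sigma$ and equal
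to $1$ near the concentric cube of side $(1-2^{-k}\delta)\rho_k$. We can
arrange $|\partial^j\chi_\sigma|\le C_{j\delta}\rho_k^{-2j}$. The series
\[
B=B_Q+\sum_\sigma\chi_\sigma(B_\sigma-B_{\sigma'})
\]
then converges in every $C^j$, since terms of the same level have disjoint
supports. Moreover $B-B_Q=O(\rho)$ in $C^1$. The margins of all the $\sigma$
have total volume at most $n\delta|Q|$. If $x\in Q\cap K$ lies in no margin,
the sum up to level $k$ equals $B_\sigma$ near $x$, where $\sigma\ni x$ has
level $k$. Thus $B(x)=\lim B_\sigma(x)$ and $DB(x)=\lim DB_\sigma(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
In case I let $D$ be the given connection. In the other cases let $D$ act as
follows, where $f,\nu$ are functions and $\theta$ is a $1$-form:
\begin{align*}
\text{II, IV:}\quad&D(f,\theta)=(\od f-\theta,\ \sym\nabla\theta),\\
\text{III:}\quad&D(f,\theta)=(\od f-\theta,\ \nabla\theta+f\mathsf P),\\
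\text{V:}\quad&D(f,\theta,\nu)=\bigl(\od f-\theta,\
\nabla\theta+f\mathsf P+\nu g,\ \od\nu-\mathsf P(\cdot,\theta^\sharp)\bigr).
\end{align*}
In III, $\nabla$ is the symmetric connection that has the given unparametrized
geodesics and preserves the coordinate volume, and $\mathsf P$ is its
projective Schouten tensor. In V, $\mathsf P$ is the Schouten tensor of $g$.

The curvature of the first connection is given by $\sym R$. The other two are
the projective and conformal tractor connections~\cite{BEG}. Their curvatures
consist of the respective Weyl and Cotton tensors, and in our dimensions the
Cotton tensor is a constant multiple of the divergence of the Weyl tensor. The
conformal one preserves the quadratic form $2f\nu+g^{-1}(\theta,\theta)$.

All derivatives of a smooth function vanish almost everywhere on its zero set.
So in each case the curvature of $D$ vanishes to infinite order on a compact
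set $K\subset S$ with $|S\setminus K|<\delta$. Cover $K$ by small grid cubes
that meet it, and apply Lemma~\ref{L3} in each. Call a point \emph{good} if
the last assertion of that lemma holds at it. In case I, $B$ is the required
frame on the cube.

In the other cases, apply $B$ to the vector at $q$ with $\theta=\od x^i$ and
all other components zero. Call the resulting section $s^i$, and its first
component $f^i$. In III and V, define $s^0$ and $f^0$ in the same way from the
vector with $f=1$ and all other components zero. In II and IV put $f^0=1$. Let
\[
y^i=f^i/f^0+\mathrm{const},\qquad y(q)=x(q).
\]
Since $B=1+O(\rho)$ and $DB=O(\rho)$, we have $\od y=\od x+O(\rho)$ and
$y=x+O(\rho^2)$. At good points each of our sections satisfies
$\od f=\theta$. At almost all good points it therefore also satisfies
$\partial(\od f)=\partial\theta$. At those points the following holds.

In II and IV, $\sym\nabla\od y^i=0$, which is property II. In IV, parallel
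transport preserves $g$, so also $g^{-1}(\od y^i,\od y^j)=g^{ij}(q)$.

In III, $\nabla\od f=-f\mathsf P$ for $f=f^0$ and $f=f^i$. Hence
$\nabla\od y^i=\psi\otimes\od y^i+\od y^i\otimes\psi$ with
$\psi=-\od f^0/f^0$. This is property III.

In V, the section $s^i-(f^i/f^0)s^0$ has first component $0$ and second
component $f^0\od y^i$. The inner products $\langle s^0,s^0\rangle=0$,
$\langle s^0,s^i\rangle=0$ and $\langle s^i,s^j\rangle=g^{ij}(q)$ are
preserved by transport. So $(f^0)^2g^{-1}(\od y^i,\od y^j)=g^{ij}(q)$, and in
the chart $y$ the metric is a positive multiple of $g(q)$.

Now assemble the cubes as in the proof of Theorem~\ref{T1}(b), using the frame
$1+\chi(B-1)$ or the chart $x+\chi(y-x)$. In IV and V finish with the smooth
change of chart that turns each $g(q)$ into $\eta$, applied on a concentric
cube in the interior of $Q$ that contains the image of $Q'$. The resulting
system is smooth, and the property holds on $S$ outside a set of volume at
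most $C\delta$.
\end{proof}

\medskip
As an illustration, take a coordinate domain in the Schwarzschild spacetime,
where all five tidal conditions fail everywhere. Let
$\omega(t)=t\log^\beta(1/t)$ for small $t$. If $0\le\beta\le2$, each of the
five properties is confined to a set of volume zero in every $\omega$-system.
If $2<\beta\le3$, all Christoffel symbols can be annulled outside a set of
arbitrarily small volume, yet no chart of this class has flat light cones on a
set of positive volume. If $\beta>3$, the metric itself can be made
Minkowskian outside a set of arbitrarily small volume. The same is true in
every H\"older class $C^{2,\alpha}$, $\alpha<1$.

None of this removes the tidal forces. Where the curvature does not vanish,
the sets constructed above are nowhere dense, and all coordinate acceleration
takes place in their thin complements. The continuity of the connection
coefficients limits how thin these complements can be. The deviation equation
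determines where the weak equivalence principle can be exact, up to sets of
arbitrarily small volume, precisely when $J_2(\omega)=\infty$. It does the
same for the metric and the light cones precisely when $J_3(\omega)=\infty$.

\end{document}
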